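# An elementary proof of the commutator characterization of Gaussian BMO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Yang characterized the Gaussian BMO space of Mauceri and Meda by the $L^p\to L^q$ boundedness of commutators of local fractional integrals. We give a short, self-contained proof. The upper bound needs only the inequalities of Hölder and Jensen and the John–Nirenberg inequality on a Euclidean cube. It uses no maximal function, weighted inequality, sparse family or interpolation, and it does not assume that the fractional integral itself is bounded. The lower bound needs one indicator function per cube. The two companion theorems on maximal commutators follow in a few lines.

## 1. The theorem and its known proofs

On $\mathbb R^n$ put
$$w(x)=\pi^{-n/2}e^{-|x|^2},\qquad d\gamma=w\,dx,\qquad m(x)=\min\{1,1/|x|\}.$$
Balls and cubes are open, and cubes are axis-parallel. Let $\mathcal B_a$ be the family of balls $B(c,r)$ with $r\le am(c)$. For a real or complex function $b\in L^1(\gamma)$ write
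$$b_S=\frac1{\gamma(S)}\int_S b\,d\gamma,\qquad \operatorname{osc}(S)=\frac1{\gamma(S)}\int_S|b-b_S|\,d\gamma,\qquad \|b\|_*=\sup_{B\in\mathcal B_1}\operatorname{osc}(B).$$
The space $\mathrm{BMO}(\gamma)$ of Mauceri and Meda [MM] consists of those $b$ for which $\|b\|_{\mathrm{BMO}(\gamma)}=\|b\|_{L^1(\gamma)}+\|b\|_*$ is finite.

Fix $a>0$, $0<\beta<1$ and $1<p<q<\infty$ with $1/q=1/p-\beta$. Equivalently,
$$\frac1p+\frac1{q'}=1+\beta. \tag{1}$$
Put $V(x,y)=\gamma(B(x,|x-y|))$. For $k=0,1,2,\dots$ define
$$T_kf(x)=\int_{B(x,am(x))}\frac{|b(x)-b(y)|^k\,|f(y)|}{V(x,y)^{1-\beta}}\,d\gamma(y),$$
where the factor containing $b$ is omitted if $k=0$. Also define
$$Jf(x)=\int_{B(x,am(x))}\frac{f(y)}{(e^{-|x|^2}|x-y|^n)^{1-\beta}}\,d\gamma(y),\qquad [b,J]f=b\,Jf-J(bf).$$
For $f\in L_c^\infty$, the integrals in $[b,J]f$ converge absolutely almost everywhere, because $|x|^{n(\beta-1)}$ is locally integrable.

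**Theorem 1.** Let $b\in L^1(\gamma)$.

(i) If $b\in\mathrm{BMO}(\gamma)$, then
$$\|T_kf\|_{L^q(\gamma)}\le C\|b\|_*^k\,\|f\|_{L^p(\gamma)}\qquad\text{for all } f\in L^p(\gamma).$$
Moreover, $T_k:L^p(\gamma)\to L^q(\gamma)$ is the unique continuous extension of its restriction to $L_c^\infty$.

(ii) Suppose that $\|[b,J]\mathbf 1_E\|_{L^q(\gamma)}\le K\gamma(E)^{1/p}$ for every bounded measurable set $E$. Then $b\in \mathrm{BMO}(\gamma)$ and
$$\|b\|_{\mathrm{BMO}(\gamma)}\le\|b\|_{L^1(\gamma)}+CK.$$

The constants depend only on $n,a,p,q$ and, in (i), on $k$.

The main theorem of Liu and Yang [LY, Theorem 1.1] is obtained by taking $k=1$ and taking $K$ to be the operator norm of $[b,J]$. In their notation, $T_1=\widetilde{[b,I_a^\beta]}$ and $J=\widetilde I_a^\beta$.

### Known proofs

The Euclidean model is Chanillo's theorem [Ch]. The stronger estimate with $|b(x)-b(y)|$ inside the integral was proved on spaces of homogeneous type by Bramanti and Cerutti [BC] and Bramanti [Br]. A local version is in [BZ].

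The only published proof of the Gaussian theorem that I know is the original one. Euclidean methods can also be localized, however, so they belong in the comparison. The main routes to the upper bound are as follows.

1. **Sharp maximal function** [Br, LY]. Liu and Yang first bound the fractional integral and the fractional maximal operator, using the Gaussian maximal theorem. They then smooth the cutoff, estimate the sharp function of the commutator, and apply the Gaussian Fefferman–Stein inequality of [MM]. This also requires a separate $L^p\to L^1$ estimate, proved by a covering argument, and a truncation of $b$.

2. **Conjugation** [CRW, BC]. One shows that $e^{\varepsilon b}$ is a Muckenhoupt weight and applies a weighted inequality for the fractional integral, such as that of Muckenhoupt and Wheeden [MW]. The deduction is short, but the weighted theorem carries the difficulty. For Gaussian weighted inequalities, due to Lin and Mao, see the account in [DHY].

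3. **Dyadic and sparse domination** [CM, Cr, AMR]. One passes to finitely many dyadic grids, selects sparse families by stopping times, and bounds the resulting sums with maximal theorems.

Each route also uses the John–Nirenberg inequality or a sparse form of it.

For the lower bound, [LY] uses Janson's Fourier series method [Ja]. The simpler modern method is to test on level sets of $b$ [LOR, AMR].

### What is new

The contribution is a simpler proof. In the upper bound, everything listed above except the John–Nirenberg inequality is replaced by one application of Jensen's inequality (Lemma 2) and one of Hölder's inequality. This also simplifies the Euclidean argument on which a proof by localization would rest.

Several ingredients have precedents. Dominating a potential kernel by cubes goes back at least to Sawyer and Wheeden [SW], and is used for commutators in [CM]. Lemma 2 is a continuous form of the embedding of Lebesgue spaces into Bourgain–Morrey spaces; compare Bégout and Vargas [BV]. Lemma 3 is essentially [MM, Proposition 2.4]. The lower bound adapts the level-set method of [LOR], with one cube and with the mean in place of a median.

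None of these results is assumed. Even the standard proof of the John–Nirenberg inequality is included, in the appendix.

**Notation.** We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on the fixed parameters, and $X\approx Y$ if $X\lesssim Y\lesssim X$. Angle brackets denote *Lebesgue* averages:
$$\langle h\rangle_S=\frac1{|S|}\int_S h\,dx,\qquad \langle h\rangle_{t,S}=\langle |h|^t\rangle_S^{1/t}\quad(t>0).$$
The second quantity is nondecreasing in $t$. The cube with centre $z$ and **volume** $v$ is denoted by $Q(z,v)$.

## 2. Two lemmas

### An averaging inequality

**Lemma 2.** Let $0<\theta<1$. If $u\ge0$ and $\int_{\mathbb R^n} u\,dx\le1$, then
$$\int_{\mathbb R^n}\int_0^\infty \langle u\rangle_{\theta,Q(z,v)}^{1+\beta}\;v^{\beta-1}\,dv\,dz\le C_{\beta,\theta}.$$

*Proof.* Put $r=(1+\beta)/\theta>1$. Let $\Phi(t)=t^r$ for $0\le t\le1$ and $\Phi(t)=1+r(t-1)$ for $t\ge1$. Then $\Phi$ is convex and $\Phi(t)\le rt$.

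For $Q=Q(z,v)$ we have $\langle (vu)^\theta\rangle_Q\le\langle vu\rangle_Q^\theta\le1$. Hence, by Jensen's inequality,
$$v^{1+\beta}\langle u\rangle_{\theta,Q}^{1+\beta}=\Phi\big(\langle (vu)^\theta\rangle_Q\big)\le\big\langle\Phi((vu)^\theta)\big\rangle_Q .$$
Multiply by $v^{-2}$ and integrate, using $\int\langle h\rangle_{Q(z,v)}\,dz=\int h\,dy$ for $h\ge0$. The integral in the lemma is at most
$$\int_{\mathbb R^n}\int_0^\infty\Phi\big((vu(y))^\theta\big)\frac{dv}{v^2}\,dy
=\int_{\mathbb R^n}u(y)\,dy\int_0^\infty\Phi(t^\theta)\frac{dt}{t^2}
\le\frac1\beta+\frac r{1-\theta}.\qquad\square$$

### Small sets

If $|x-y|\le Am(x)$, then
$$m(x)\le(1+A)m(y),\qquad w(y)\approx_A w(x). \tag{2}$$
Indeed, $1/m(x)=\max\{1,|x|\}$ is $1$-Lipschitz, so $m(x)/m(y)\le1+m(x)|x-y|\le1+A$. Also,
$$\big||x|^2-|y|^2\big|\le2|x||x-y|+|x-y|^2\le2A+A^2.$$

Call a ball or cube $S$ **$A$-small** if $\operatorname{diam}S\le Am(x)$ for all $x\in S$. Subcubes of an $A$-small cube are $A$-small. By (2), if the defining inequality holds at just one point of $S$, then $S$ is $A(1+A)$-small.

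Put
$$\omega(S)=\frac1{|S|^2}\int_S\int_S|b(x)-b(y)|\,dx\,dy .$$
The same double average taken with respect to $\gamma$ lies between $\operatorname{osc}(S)$ and $2\operatorname{osc}(S)$. So (2) gives, for $A$-small $S$ and $x\in S$,
$$\gamma(S)\approx_A w(x)|S|,\qquad \operatorname{osc}(S)\approx_A\omega(S). \tag{3}$$

**Lemma 3.** Let $N_A=\sup\{\omega(Q):Q\text{ is an $A$-small cube}\}\in[0,\infty]$. For all $A,a>0$,
$$N_A\approx\sup_{B\in\mathcal B_a}\operatorname{osc}(B),$$
with constants depending only on $n,A,a$. In particular, both sides are comparable to $\|b\|_*$.

*Proof.* Let $Q$ be a $(3A/2)$-small cube of side $\ell$. Its $2^n$ corner subcubes $Q_i$ of side $2\ell/3$ are $A$-small and cover $Q$. All of them contain the central subcube $P$ of side $\ell/3$. Averaging the triangle inequality over an intermediate point in $P$ gives
$$\omega(Q)\le\frac2{|Q||P|}\int_Q\int_P|b(x)-b(y)|\,dy\,dx\le2\Big(\frac43\Big)^n\sum_i\omega(Q_i).$$
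Thus $N_{3A/2}\le2(8/3)^nN_A$. Since $N_A$ is nondecreasing in $A$, any two of the numbers $N_A$ are comparable.

The ball circumscribed about an $a$-small cube belongs to $\mathcal B_a$. A ball in $\mathcal B_a$ and its circumscribed cube are both $A'$-small for some $A'=A'(n,a)$. Since $\omega(S)\le(|S'|/|S|)^2\omega(S')$ whenever $S\subset S'$, (3) gives
$$N_a\lesssim\sup_{B\in\mathcal B_a}\operatorname{osc}(B)\lesssim N_{A'}.\qquad\square$$

## 3. Proof of Theorem 1

### The upper bound

By duality it suffices to show that
$$\Lambda:=\int g\,T_kf\,d\gamma\lesssim\|b\|_*^k$$
whenever $f,g\ge0$ and $\|f\|_{L^p(\gamma)}=\|g\|_{L^{q'}(\gamma)}=1$. All integrands below are nonnegative, so no finiteness assumption is needed.

**Step 1: the Gaussian density cancels.** Put
$$F=fw^{1/p},\qquad G=gw^{1/q'},\qquad u=\tfrac12(F^p+G^{q'}),$$
so that $\int u\,dx=1$. For $|x-y|<am(x)$, (1) and (2) give
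$$V(x,y)\approx w(x)|x-y|^n,\qquad w(x)^\beta w(y)\approx w(y)^{1/p}w(x)^{1/q'}.$$
Therefore
$$\Lambda\approx\iint_{|x-y|<am(x)}|b(x)-b(y)|^kF(y)G(x)\,|x-y|^{n(\beta-1)}\,dx\,dy. \tag{4}$$

**Step 2: dominate the kernel by cubes.** Let $0<d=|x-y|<am(x)$. If $|z-x|<d$ and $(4d)^n<v<(5d)^n$, then $Q=Q(z,v)$ contains $x$ and $y$ and has diameter at most $5\sqrt n\,am(x)$. Hence $Q$ is $A$-small for a fixed $A=A(n,a)$.

Let $\Omega$ be the set of all $(z,v)$ for which $Q(z,v)$ is $A$-small; it is closed in $\mathbb R^n\times(0,\infty)$. Integrating over just the pairs $(z,v)$ described above gives
$$|x-y|^{n(\beta-1)}\lesssim\iint_\Omega\mathbf 1_Q(x)\mathbf 1_Q(y)\,v^{\beta-3}\,dv\,dz .$$
Inserting this in (4), we obtain
$$\Lambda\lesssim\iint_\Omega\left[\frac1{|Q|^2}\int_Q\int_Q|b(x)-b(y)|^kF(y)G(x)\,dx\,dy\right]v^{\beta-1}\,dv\,dz. \tag{5}$$

**Step 3: apply Hölder's inequality on each cube.** Fix $1<s<\min\{p,q'\}$ and put $\theta=s/\min\{p,q'\}<1$. By Lemma 3, every subcube $P$ of an $A$-small cube $Q$ satisfies
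$$\langle|b-\langle b\rangle_P|\rangle_P\le\omega(P)\lesssim\|b\|_*.$$
The John–Nirenberg inequality on $Q$ and the triangle inequality therefore give
$$\left(\frac1{|Q|^2}\int_Q\int_Q|b(x)-b(y)|^{ks'}\,dx\,dy\right)^{1/s'}\lesssim\|b\|_*^k .$$
(For $k=0$ this is trivial.) By Hölder's inequality on $Q\times Q$, the bracket in (5) is at most $C\|b\|_*^k\langle F\rangle_{s,Q}\langle G\rangle_{s,Q}$. Since $s/p\le\theta$ and $s/q'\le\theta$, (1) gives
$$\langle F\rangle_{s,Q}\langle G\rangle_{s,Q}
=\langle F^p\rangle_{s/p,Q}^{1/p}\,\langle G^{q'}\rangle_{s/q',Q}^{1/q'}
\le\langle 2u\rangle_{\theta,Q}^{1+\beta}.$$
Lemma 2 now yields $\Lambda\lesssim\|b\|_*^k$.

Finally, $|T_kf_1-T_kf_2|\le T_k(f_1-f_2)$ almost everywhere, so $T_k$ is Lipschitz from $L^p(\gamma)$ to $L^q(\gamma)$. The extension is unique because $L_c^\infty$ is dense in $L^p(\gamma)$. $\square$

### The lower bound

The kernel of $J$ is real, so the hypothesis passes to $\operatorname{Re}b$ and $\operatorname{Im}b$. We may thus assume that $b$ is real.

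Let $Q$ be an $a$-small cube, and put
$$E_-=\{y\in Q:b(y)\le b_Q\},\qquad E_+=Q\setminus E_-.$$
Both integrals $\int_{E_\pm}|b-b_Q|\,d\gamma$ equal $\frac12\gamma(Q)\operatorname{osc}(Q)$. Writing $b(x)-b(y)=(b(x)-b_Q)+(b_Q-b(y))$, we get
$$\int_{E_+}\int_{E_-}(b(x)-b(y))\,d\gamma(y)\,d\gamma(x)=\tfrac12\gamma(Q)^2\operatorname{osc}(Q).$$
The integrand here is nonnegative.

For $x,y\in Q$ we have $|x-y|<am(x)$, and (3) gives $e^{-|x|^2}|x-y|^n\lesssim\gamma(Q)$. So the kernel of $J$ is at least a constant times $\gamma(Q)^{\beta-1}$ on $Q\times Q$. By Hölder's inequality and (1),
$$\gamma(Q)^{1+\beta}\operatorname{osc}(Q)\lesssim\int_{E_+}[b,J]\mathbf 1_{E_-}\,d\gamma
\le K\gamma(E_-)^{1/p}\gamma(E_+)^{1/q'}\le K\gamma(Q)^{1+\beta}.$$
Thus $N_a\lesssim K$ by (3), and $\|b\|_*\lesssim K$ by Lemma 3. $\square$

**Remark.** Replace $\gamma$ by Lebesgue measure, drop the cutoff, and regard every cube as small. Then Lemma 3 and Step 1 are unnecessary. What remains proves Chanillo's theorem, together with the upper bound for positive commutators of every order. The case $k=0$ is the Hardy–Littlewood–Sobolev inequality.

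## 4. The maximal commutators

The other two characterizations in [LY], Theorems 1.2 and 1.3 there, follow quickly. Define
$$Mf(x)=\sup_{x\in B\in\mathcal B_a}\gamma(B)^{\beta-1}\int_B|f|\,d\gamma,$$
$$M_bf(x)=\sup_{x\in B\in\mathcal B_a}\gamma(B)^{\beta-1}\int_B|b(x)-b(y)||f(y)|\,d\gamma(y),$$
and $[b,M]f=b\,Mf-M(bf)$. Write $\|\cdot\|_{p\to q}\in[0,\infty]$ for the best constant in the $L^p(\gamma)\to L^q(\gamma)$ inequality on $L_c^\infty$.

**Corollary 4.** Let $b\in L^1(\gamma)$.

(i) $\|M_b\|_{p\to q}\approx\|b\|_*$. When these quantities are finite, $M_b$ has a unique continuous extension to $L^p(\gamma)$, with the same bound.

(ii) If $b$ is real and $b^-=\max\{-b,0\}$, then $\|[b,M]\|_{p\to q}\approx\|b\|_*+\|b^-\|_\infty$.

*Proof.* If $x,y\in B\in\mathcal B_a$, then (2) and (3) give $|x-y|<2a(1+a)m(x)$ and $V(x,y)\lesssim\gamma(B)$. Hence $Mf\lesssim T_0f$ and $M_bf\lesssim T_1f$, where $T_0$ and $T_1$ are formed with $2a(1+a)$ in place of $a$. For real $b$, the identity $b=|b|-2b^-$ gives
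$$|[b,M]f|\le M_bf+2b^-Mf.$$
Theorem 1(i) now gives both upper bounds. The extension of $M_b$ is obtained as for $T_k$.

For the lower bounds, fix $B\in\mathcal B_a$. For either operator $U\in\{M_b,[b,M]\}$, Hölder's inequality and (1) give
$$\gamma(B)^{-1-\beta}\int_B|U\mathbf 1_B|\,d\gamma\le\|U\|_{p\to q}. \tag{6}$$
On $B$ we have $M_b\mathbf 1_B\ge\gamma(B)^\beta|b-b_B|$. Together with (6) and Lemma 3, this proves (i).

For (ii) we follow the idea of [BMR]. On $B$ we have $M\mathbf 1_B=\gamma(B)^\beta$, because $\gamma(B\cap B')\le\gamma(B)^\beta\gamma(B')^{1-\beta}$ for every ball $B'$. Also $M(b\mathbf 1_B)\ge\gamma(B)^\beta|b|_B$ on $B$. By (6), the Gaussian mean of $(|b|_B-b)^+$ over $B$ is therefore at most $K=\|[b,M]\|_{p\to q}$. Consequently
$$\operatorname{osc}(B)=2\big((b_B-b)^+\big)_B\le2K,\qquad 2(b^-)_B=|b|_B-b_B\le K.$$
Lemma 3 and Lebesgue's differentiation theorem complete the proof. $\square$

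## Appendix: the John–Nirenberg inequality

We used the following form of the inequality of [JN]. The proof is standard.

*Let $Q$ be a cube and $b\in L^1(Q)$. If $\langle|b-\langle b\rangle_P|\rangle_P\le N$ for all dyadic subcubes $P$ of $Q$, then $\langle b-\langle b\rangle_Q\rangle_{t,Q}\le C_{n,t}N$ for $1\le t<\infty$.*

*Proof.* We may take $N=1$. Let $h$ be obtained by averaging $b$ over each dyadic subcube of generation $j$. Then $h$ is bounded and satisfies the same hypothesis. In particular,
$$X=\sup_{P\text{ dyadic}}\langle h-\langle h\rangle_P\rangle_{t,P}<\infty.$$

Fix $P$. Let $P_i$ be the maximal dyadic subcubes of $P$ on which the average of $|h-\langle h\rangle_P|$ exceeds $2$. Then $\sum_i|P_i|\le|P|/2$. Comparison with the parent of $P_i$ gives $|\langle h\rangle_{P_i}-\langle h\rangle_P|\le2^{n+1}$. Since $h$ is constant on sufficiently small dyadic cubes, $|h-\langle h\rangle_P|\le2$ almost everywhere on $P\setminus\bigcup_iP_i$. Hence
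$$|h-\langle h\rangle_P|\le2^{n+1}+\sum_i|h-\langle h\rangle_{P_i}|\,\mathbf 1_{P_i}\quad\text{a.e. on }P.$$
Taking $L^t$ averages gives $X\le2^{n+1}+2^{-1/t}X$, so $X\le2^{n+1}/(1-2^{-1/t})$.

As $j\to\infty$ we have $h\to b$ in $L^1(Q)$: this is clear for uniformly continuous $b$, and averaging is an $L^1$ contraction. Fatou's lemma along an almost everywhere convergent subsequence finishes the proof. $\square$

## References

[AMR] N. Accomazzo, J. C. Martínez-Perales, I. P. Rivera-Ríos, *On Bloom type estimates for iterated commutators of fractional integrals*, arXiv:1712.06923.

[BMR] J. Bastero, M. Milman, F. J. Ruiz, *Commutators for the maximal and sharp functions*, Proc. Amer. Math. Soc. 128 (2000), 3329–3334.

[BV] P. Bégout, A. Vargas, *Mass concentration phenomena for the $L^2$-critical nonlinear Schrödinger equation*, Trans. Amer. Math. Soc. 359 (2007), 5257–5282.

[Br] M. Bramanti, *Commutators of integral operators with positive kernels*, Le Matematiche 49 (1994), 149–168.

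[BC] M. Bramanti, M. C. Cerutti, *Commutators of fractional integrals on homogeneous spaces*, Quaderno di Dipartimento, Politecnico di Milano, 1994.

[BZ] M. Bramanti, M. Zhu, *Local real analysis in locally homogeneous spaces*, arXiv:1101.5561.

[Ch] S. Chanillo, *A note on commutators*, Indiana Univ. Math. J. 31 (1982), 7–16.

[CRW] R. R. Coifman, R. Rochberg, G. Weiss, *Factorization theorems for Hardy spaces in several variables*, Ann. of Math. 103 (1976), 611–635.

[Cr] D. Cruz-Uribe, *Two weight norm inequalities for fractional integral operators and commutators*, arXiv:1412.4157.

[CM] D. Cruz-Uribe, K. Moen, *Sharp norm inequalities for commutators of classical operators*, Publ. Mat. 56 (2012), 147–190.

[DHY] B. Di, Q. He, D. Yan, *Some weighted estimates on Gaussian measure spaces*, arXiv:2101.03816.

[Ja] S. Janson, *Mean oscillation and commutators of singular integral operators*, Ark. Mat. 16 (1978), 263–270.

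[JN] F. John, L. Nirenberg, *On functions of bounded mean oscillation*, Comm. Pure Appl. Math. 14 (1961), 415–426.

[LOR] A. K. Lerner, S. Ombrosi, I. P. Rivera-Ríos, *Commutators of singular integrals revisited*, Bull. London Math. Soc. 51 (2019), 107–119.

[LY] L. Liu, D. Yang, *Characterizations of BMO associated with Gauss measures via commutators of local fractional integrals*, Israel J. Math. 180 (2010), 285–315; arXiv:0903.3780.

[MM] G. Mauceri, S. Meda, *BMO and $H^1$ for the Ornstein–Uhlenbeck operator*, J. Funct. Anal. 252 (2007), 278–313.

[MW] B. Muckenhoupt, R. L. Wheeden, *Weighted norm inequalities for fractional integrals*, Trans. Amer. Math. Soc. 192 (1974), 261–274.

[SW] E. Sawyer, R. L. Wheeden, *Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces*, Amer. J. Math. 114 (1992), 813–874.
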